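\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A sharp Bernstein inequality for functions of bounded interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Maurer's extension of Bernstein's inequality to functions of
independent variables holds with the true variance in place of the
Efron-Stein bound, and with half the interaction term. The resulting
constants are optimal. We also prove inequalities with the true variance in
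which the interaction is measured by an operator norm instead of a
Hilbert-Schmidt norm. Applications are given to U-statistics and quadratic
forms.
\end{abstract}

\section{Introduction}

Let $f$ be a sum of independent random variables, none of which exceeds its
mean by more than $b$. For $t>0$ Bernstein's inequality reads
\begin{equation*}
\Pr \{ f-Ef>t\} \leq \exp \left( \frac{-t^{2}}{2\sigma ^{2}(f)+2bt/3}\right) ,
\end{equation*}
where $\sigma ^{2}(f)$ is the variance. Maurer \cite{Maurer2019} extended it
to general functions of independent variables at a twofold price. The
variance is replaced by its Efron-Stein upper bound, and a measure of the
interaction between the variables is added to the coefficient of $t$. We
show that the first change is unnecessary, and we determine the best
constant for the second.

We use the notation of \cite{Maurer2019}. Let $(\Omega ,\mu )$ be the
product of probability spaces $(\Omega _{k},\mu _{k})$,
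$k\in [n]=\{1,...,n\}$, and let $\mathcal{A}(\Omega )$ be the set of bounded
measurable real functions on $\Omega $. The operator $S_{y}^{k}$ sets the
$k$-th argument of a function equal to $y\in \Omega _{k}$, the operator
$E_{k}$ integrates this argument with respect to $\mu _{k}$, and
$D_{y,y'}^{k}=S_{y}^{k}-S_{y'}^{k}$. Put
\begin{equation*}
\sigma _{k}^{2}(f)=E_{k}\left[ (f-E_{k}f)^{2}\right] \quad \text{and}\quad
\Sigma ^{2}(f)=\sum_{k}\sigma _{k}^{2}(f).
\end{equation*}
The Efron-Stein inequality \cite{Efron} states that
$\sigma ^{2}(f)\leq E[\Sigma ^{2}(f)]$. The interaction functionals of
\cite{Maurer2019} are
\begin{align*}
J(f)& =\Big( \sup_{\mathbf{x}\in \Omega }\sum_{k\neq l}\ \sup_{y,y',z,z'}
\big( D_{y,y'}^{k}D_{z,z'}^{l}f\big) ^{2}(\mathbf{x})\Big) ^{1/2}, \\
J_{\mu }(f)& =2\Big( \sup_{\mathbf{x}\in \Omega }\sum_{l}\sup_{z\in \Omega _{l}}
\sum_{k:k\neq l}\sigma _{k}^{2}(f-S_{z}^{l}f)(\mathbf{x})\Big) ^{1/2}.
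\end{align*}
They satisfy $J_{\mu }\leq J$. Throughout, $f\in \mathcal{A}(\Omega )$, and
to avoid trivialities $\sigma ^{2}(f)>0$.

\begin{theorem}[Maurer \cite{Maurer2019}]
\label{ThmMaurer}If $f-E_{k}f\leq b$ for every $k$, then for $t>0$
\begin{equation*}
\Pr \{ f-Ef>t\} \leq \exp \left( \frac{-t^{2}}{2E[\Sigma ^{2}(f)]
+\left( 2b/3+J_{\mu }(f)\right) t}\right) .
\end{equation*}
\end{theorem}

Our main result has the same hypothesis.

\begin{theorem}
\label{ThmMain}If $f-E_{k}f\leq b$ for every $k$, then for $t>0$
\begin{equation*}
\Pr \{ f-Ef>t\} \leq \exp \left( \frac{-t^{2}}{2\sigma ^{2}(f)
+\left( 2b/3+J_{\mu }(f)/2\right) t}\right) .
\end{equation*}
\end{theorem}

None of the three constants can be lowered, even if $\sigma ^{2}(f)$ and
$J_{\mu }(f)$ are replaced by the larger quantities $E[\Sigma ^{2}(f)]$ and
$J(f)$.

\begin{proposition}
\label{PropOptimal}Let $c_{0}>0$ and $c_{1},c_{2}\geq 0$ be such that
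\begin{equation*}
\Pr \{ f-Ef>t\} \leq \exp \left( \frac{-t^{2}}{c_{0}E[\Sigma ^{2}(f)]
+\left( c_{1}b+c_{2}J(f)\right) t}\right)
\end{equation*}
for all $\Omega ,\mu ,f,b$ and $t$ as in Theorem \ref{ThmMain}. Then
$c_{0}\geq 2$. If $c_{0}=2$, then $c_{1}\geq 2/3$ and $c_{2}\geq 1/2$.
\end{proposition}

The functionals $J$ and $J_{\mu }$ are Hilbert-Schmidt norms of second
differences. They grow like $\sqrt{N}$ when $N$ independent copies of a
function are added, although no variable then interacts more strongly with
the others than before. Operator norms do not have this defect.

\begin{definition}
For $\mathbf{x},\mathbf{y},\mathbf{y}',\mathbf{z},\mathbf{z}'\in \Omega $
consider the $n\times n$ matrix with zero diagonal and off-diagonal entries
$D_{y_{k},y_{k}'}^{k}D_{z_{l},z_{l}'}^{l}f(\mathbf{x})$. Let $I(f)$ be the
supremum of the operator norms of these matrices. With $|\alpha |$ the
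Euclidean norm of $\alpha \in \mathbb{R}^{n}$, let
\begin{equation*}
I_{\mu }(f)=2\sup_{\mathbf{x},\mathbf{z}\in \Omega ,\,|\alpha |\leq 1}
\Big( \sum_{k}\sigma _{k}^{2}\Big( \sum_{l:l\neq k}\alpha _{l}
(f-S_{z_{l}}^{l}f)\Big) (\mathbf{x})\Big) ^{1/2}.
\end{equation*}
\end{definition}

In Section \ref{SecTools} we verify that
\begin{equation}
I_{\mu }\leq J_{\mu }\quad \text{and}\quad I_{\mu }\leq I\leq J.
\label{Order}
\end{equation}
We call $f$ \emph{$(v,c)$-sub-gamma} if
\begin{equation*}
\ln E\left[ e^{\beta (f-Ef)}\right] \leq \frac{v\beta ^{2}}{2(1-c\beta )}
\quad \text{for }0<\beta <1/c.
\end{equation*}
Markov's inequality with $\beta =t/(v+ct)$ then gives
\begin{equation*}
\Pr \{ f-Ef>t\} \leq \exp \left( \frac{-t^{2}}{2v+2ct}\right) .
\end{equation*}
Let $\eta (f)=1-\sum_{k}\sigma ^{2}(E[f|x_{k}])/\sigma ^{2}(f)\in [0,1]$ be
the fraction of the variance which is not explained by the additive part of
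$f$.

\begin{theorem}
\label{ThmOperator}If $f-E_{k}f\leq b$ for every $k$, then $f$ is
$(v,c)$-sub-gamma for each of the following pairs:
\begin{equation*}
\begin{array}{lll}
\text{(i)} & v=E[\Sigma ^{2}(f)],\quad & c=b/3+I_{\mu }(f)/4, \\[2pt]
\text{(ii)} & v=\sigma ^{2}(f), & c=b/3+I_{\mu }(f)/3, \\[2pt]
\text{(iii)} & v=\sigma ^{2}(f), & c=b/3+I(f)/4+\eta (f)b/6.
\end{array}
\end{equation*}
\end{theorem}

Remarks:

1. Each of these bounds reduces to Bernstein's inequality for sums. Part
(ii) is Bernstein's inequality with $b$ replaced by $b+I_{\mu }(f)$. It
improves the variance term, the interaction functional and the constant of
Theorem \ref{ThmMaurer} at the same time.

2. Let $f$ be a sum of $N$ products of $d\geq 2$ random signs, all $Nd$ signs
being independent and uniform. Then $b=1$, $\sigma ^{2}(f)=N$,
$E[\Sigma ^{2}(f)]=Nd$ and $J_{\mu }(f)=4\sqrt{Nd(d-1)}$, but
$I(f)\leq 4(d-1)$. For $t=s\sqrt{N}$ and $N\rightarrow \infty $ the exponent
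in Theorem \ref{ThmMaurer} tends to $-s^{2}/(2d+4s\sqrt{d(d-1)})$. The
exponents given by (ii) and (iii) tend to the Gaussian value $-s^{2}/2$.

3. The version of Theorem \ref{ThmMaurer} with the true variance in
\cite{Maurer2019}, which is also used in \cite{MaurerPontil}, has an
additional term $J^{2}(f)/2$ in the denominator. Theorem \ref{ThmMain}
removes it.

4. By Proposition \ref{PropOptimal} the constant $1/4$ in (i) and (iii) is
optimal. We have not been able to decide whether the term $\eta (f)b/6$ can
be deleted from (iii). So for the operator norms, in contrast to Theorem
\ref{ThmMain}, we obtain the true variance with either of the two optimal
constants, but not with both together.\bigskip

With a larger constant in front of $I$, the bound on the first differences
is only needed on average over the other variables.

\begin{theorem}
\label{ThmAverage}Suppose that $E[S_{y}^{k}f]-Ef\leq b$ for every $k$ and
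$y\in \Omega _{k}$. Then $f$ is $(\sigma ^{2}(f),\,b/3+3I(f)/2)$-sub-gamma.
\end{theorem}

We give two applications. The first concerns U-statistics.

\begin{corollary}
\label{CorU}Let $\mu =\mu _{0}^{n}$ on $\mathcal{X}^{n}$, let $1<m<n$, and
let $g:\mathcal{X}^{m}\rightarrow [-1,1]$ be measurable and symmetric. Let
$u(\mathbf{x})$ be the average of $g(x_{j_{1}},...,x_{j_{m}})$ over all
$j_{1}<...<j_{m}$. Then for $t>0$
\begin{equation*}
\Pr \{ |u-Eu|>t\} \leq 2\exp \left( \frac{-nt^{2}}{2n\sigma ^{2}(u)
+(2m^{2}+m/3)t}\right) ,
\end{equation*}
and $n\sigma ^{2}(u)\leq m^{2}\zeta +m(m-1)/(n-1)$, where
$\zeta =\sigma ^{2}(E[g|x_{1}])$.
\end{corollary}

The corresponding denominator in \cite{Maurer2019} is
$2m^{2}\zeta +m^{2}(m-1)^{2}/(n-m)+16m^{2}t/3$. For bounds designed for
kernels of growing order see \cite{MinskerYao} and the references there.

The second application is an inequality of Hanson-Wright type whose
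Gaussian term is exact.

\begin{corollary}
\label{CorQ}Let $X_{1},...,X_{n}$ be independent and centered, each with
values in an interval of length $R$. Let $A=(a_{kl})$ be symmetric with zero
diagonal and operator norm $\Vert A\Vert $, and let
$Q=\sum_{k<l}a_{kl}X_{k}X_{l}$. Then for $t>0$
\begin{equation*}
\Pr \{ Q>t\} \leq \exp \left( \frac{-t^{2}}{2\sigma ^{2}(Q)
+3R^{2}\Vert A\Vert t}\right) .
\end{equation*}
\end{corollary}

For other variance-sensitive bounds on quadratic forms, under different
hypotheses, see \cite{GLZ} and \cite{Bellec}.\bigskip

Operator norms of second differences were used by G\"{o}tze, Sambale and
Sinulis \cite{GSS}, see also \cite{SambaleSinulis}. In the second order
bound of \cite{GSS} for general functions, the Gaussian term is formed from
the ranges of the first differences, the matrix has absolute values as
entries, and the exponent is divided by $868$. Nguyen-Cung and Nguyen
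\cite{Nguyen} bound the moments of sums of doubly centered functions by the
Hilbert-Schmidt norm of a matrix of sensitivities. Laha and Austern
\cite{Laha} use uniform bounds on first and second differences to obtain
tail bounds which converge to the exact normal tail. These are not of
Bernstein's form, and for nearly normal statistics and moderate $t$ they can
be smaller than ours. For convex functions of Gaussian vectors, lower tail
bounds with the true variance are due to Paouris and Valettas \cite{Paouris}
and Chen \cite{Chen}.

The plan of bounding the entropy by $\Sigma ^{2}(f)$, and then controlling
$\Sigma ^{2}(f)$ under a change of measure by self-boundedness, is that of
\cite{Maurer2019}, which builds on \cite{BLM2003}. Our main new tool is the
sharp form of the second step, Proposition \ref{PropTransport}. The use of
second differences to estimate the Efron-Stein bias goes back to Houdr\'{e}
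\cite{Houdre}. In Section \ref{SecNoise} an exponent is varied along a
semigroup, as in Gross's proof of hypercontractivity \cite{Gross}. The
coupling in Section \ref{SecCoupling}, and the bound on its cost, are those
of Marton \cite{Marton}.

The theorems are proved in the next section, and the two applications after
that.

\section{Proofs of Theorems \ref{ThmMain}, \ref{ThmOperator} and
\ref{ThmAverage}}

Theorem \ref{ThmMain} is proved in Sections \ref{SecTools} to \ref{SecBias},
and its optimality in Section \ref{SecOptimal}. Sections \ref{SecSubsets} to
\ref{SecCoupling} can be read independently of each other.

\subsection{Definitions and tools\label{SecTools}}

For a probability measure $\nu =\rho \mu $ we write $E_{\nu }$ for its
expectation and $KL(\nu ,\mu )=E[\rho \ln \rho ]$. If $\rho $ is
proportional to $e^{\beta f}$, we call $\nu $ the Gibbs measure of $\beta f$
and write $E_{\beta f}$ and $S_{f}(\beta )$ for these two objects. For
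positive $h$ let $\Ent(h)=E[h\ln h]-Eh\ln Eh$, and define $\Ent_{k}$ in the
same way with $E_{k}$. Thus $S_{f}(\beta )=\Ent(e^{\beta f})/Ee^{\beta f}$.

The following facts are standard (see \cite{BLM2013} or \cite{Maurer2012}).
For $g\in \mathcal{A}(\Omega )$ and $\beta >0$
\begin{gather}
E_{\nu }g\leq KL(\nu ,\mu )+\ln Ee^{g},  \label{Duality} \\
\Ent(e^{g})\leq \sum_{k}E\left[ \Ent_{k}(e^{g})\right] ,  \label{Subadd} \\
\ln Ee^{\beta (g-Eg)}=\beta \int_{0}^{\beta }\frac{S_{g}(\gamma )}{\gamma ^{2}}
d\gamma ,\qquad S_{g}'(\beta )=\beta \left( E_{\beta g}[g^{2}]
-(E_{\beta g}g)^{2}\right) .  \label{Herbst}
\end{gather}
Equality holds in (\ref{Duality}) for the Gibbs measure of $g$. We also use
two classical bounds for a bounded centered variable $U$ \cite{BLM2013}. If
its range has length $d$, then $\ln Ee^{U}\leq d^{2}/8$ (Hoeffding). If
$U\leq b$, then $U$ is $(EU^{2},b/3)$-sub-gamma (Bernstein).

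\begin{lemma}
\label{LemBennett}If $f-E_{k}f\leq b$ for every $k$ and $0<\beta <3/b$, then
\begin{equation*}
S_{f}(\beta )\leq \frac{\beta ^{2}}{2(1-b\beta /3)^{2}}
E_{\beta f}\left[ \Sigma ^{2}(f)\right] .
\end{equation*}
\end{lemma}

\begin{lemma}
\label{LemDual}If $f$ is $(v,c)$-sub-gamma, then for every $\nu $ with
$H=KL(\nu ,\mu )<\infty $
\begin{equation*}
E_{\nu }f-Ef\leq \sqrt{2vH}+cH.
\end{equation*}
Conversely, if this holds for the Gibbs measures of $\beta f$, $\beta >0$,
then $f$ is $(v,c)$-sub-gamma.
\end{lemma}

Both lemmas are known, and their derivation is recalled in the appendix.

For $A\subseteq [n]$ let $P_{A}=\prod_{l\notin A}E_{l}$ be the conditional
expectation given the coordinates in $A$. The functions
$f_{A}=\prod_{k\in A}(1-E_{k})P_{A}f$ are orthogonal and sum to $f$. This is
the Hoeffding decomposition. With $W_{d}=W_{d}(f)=\sum_{|A|=d}E[f_{A}^{2}]$
it gives
\begin{equation}
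\begin{gathered}
\sigma ^{2}(f)=\sum_{d\geq 1}W_{d},\qquad
E[\Sigma ^{2}(f)]=\sum_{d\geq 1}dW_{d}, \\
\sum_{k\neq l}E\left[ \big( (1-E_{k})(1-E_{l})f\big) ^{2}\right]
=\sum_{d\geq 1}d(d-1)W_{d},
\end{gathered}
\label{Hoeffding}
\end{equation}
and $\eta (f)=1-W_{1}/\sigma ^{2}(f)$.

For a bounded measurable map $g$ from $\Omega $ to a separable real Hilbert
space define the seminorm
\begin{equation*}
\Lip(g)=\sup_{\mathbf{x},\mathbf{z}\in \Omega ,\,|\alpha |\leq 1}
\Big\Vert \sum_{l}\alpha _{l}(g-S_{z_{l}}^{l}g)(\mathbf{x})\Big\Vert .
\end{equation*}
The function $P_{A}g-S_{z}^{l}P_{A}g$ equals $P_{A}(g-S_{z}^{l}g)$ for
$l\in A$ and vanishes otherwise. Hence
\begin{equation}
\Lip(P_{A}g)\leq \Lip(g).  \label{LipProjection}
\end{equation}

The main example is the map
$\nabla f:\Omega \rightarrow \bigoplus_{k}L^{2}(\mu _{k})$ whose $k$-th
component at $\mathbf{x}$ is the function
$y\mapsto (S_{y}^{k}f-E_{k}f)(\mathbf{x})$. The target space may be taken
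separable, because $f$ is measurable with respect to a product of countably
generated $\sigma $-fields. The $k$-th component does not depend on $x_{k}$,
and its squared norm is $\sigma _{k}^{2}(f)$. Therefore
\begin{equation}
\Vert \nabla f\Vert ^{2}=\Sigma ^{2}(f)\quad \text{and}\quad
\Lip(\nabla f)=I_{\mu }(f)/2.  \label{Gradient}
\end{equation}
Since $\Vert \nabla f-S_{z}^{l}\nabla f\Vert ^{2}
=\sum_{k:k\neq l}\sigma _{k}^{2}(f-S_{z}^{l}f)$, the triangle and
Cauchy-Schwarz inequalities give $I_{\mu }\leq J_{\mu }$. A variance is at
most a quarter of the squared range, so for $|\alpha |\leq 1$ we have, at
every point of $\Omega $,
\begin{equation}
\Big\Vert \sum_{l}\alpha _{l}D_{z_{l},z_{l}'}^{l}\nabla f\Big\Vert ^{2}
\leq \frac{1}{4}\sup_{\mathbf{y},\mathbf{y}'}\sum_{k}\Big( \sum_{l:l\neq k}
\alpha _{l}D_{y_{k},y_{k}'}^{k}D_{z_{l},z_{l}'}^{l}f\Big) ^{2}
\leq \frac{I^{2}(f)}{4}.  \label{Free}
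\end{equation}
Evaluation at $\mathbf{x}=\mathbf{z}$ shows that $I_{\mu }\leq I$. Finally
$I\leq J$, as the operator norm is at most the Hilbert-Schmidt norm. This
proves (\ref{Order}).

\subsection{A sharp change of measure inequality\label{SecTransport}}

The usual entropy bound for self-bounded functions charges an increment
$V(x)-V(z)$ entirely to the point where $V$ is larger. The next lemma allows
up to half of it to be charged to the other point.

\begin{lemma}
\label{LemLocal}Let $V$ and $w\geq 0$ be bounded measurable functions on a
probability space, such that for almost all pairs $(x,z)$
\begin{equation*}
V(x)-V(z)\leq w(x)+\min \{ w(x),w(z)\} .
\end{equation*}
Then $\Ent(e^{V})\leq \frac{1}{2}E[w^{2}e^{V}]$.
\end{lemma}

\begin{proof}
Let $\phi (u)=e^{-u}+u-1$. For $s\geq 0$ the set $\{ 2\phi \leq s^{2}\} $ is
an interval $[-p(s),q(s)]$, where $p$ and $q$ are continuous, increasing and
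vanish at $0$. We need two more properties of these functions.

First, $q(s)-s$ is non-decreasing. Indeed $\phi '^{2}\leq 2\phi $ on
$[0,\infty )$, because $2\phi -\phi '^{2}$ vanishes at $0$ and has the
derivative $2\phi '(1-\phi '')\geq 0$. Thus $q'(s)=s/\phi '(q(s))\geq 1$ for
$s>0$.

Second, $p(s)+q(s)\geq 2s$. To see this choose a variable $U$ with values in
$\{ -p(s),q(s)\} $ and $Ee^{-U}=1$. By Hoeffding's bound
\begin{equation*}
s^{2}/2=E\phi (U)=EU=\ln Ee^{EU-U}\leq (p(s)+q(s))^{2}/8.
\end{equation*}

For $s,s'\geq 0$ and $m=\min \{ s,s'\} $ it follows that
\begin{equation*}
q(s)+p(s')\geq (s-m)+q(m)+p(m)\geq s+m.
\end{equation*}
So the hypothesis implies $V(x)-q(w(x))\leq V(z)+p(w(z))$ for almost all
pairs. Choose a number $a$ between the essential supremum of the left side
and the essential infimum of the right side. Then almost surely
$-p(w)\leq V-a\leq q(w)$, which means $2\phi (V-a)\leq w^{2}$. With
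$Z=Ee^{V}$ we have $-Z\ln Z\leq e^{a}-(a+1)Z$, and therefore
\begin{equation*}
\Ent(e^{V})\leq E[Ve^{V}]+e^{a}-(a+1)Z=E\left[ \phi (V-a)e^{V}\right]
\leq \tfrac{1}{2}E[w^{2}e^{V}].
\end{equation*}
\end{proof}

\begin{proposition}
\label{PropTransport}Let $g$ be a bounded measurable map from $\Omega $ to a
separable real Hilbert space, and let $H=KL(\nu ,\mu )<\infty $. Then
\begin{equation*}
\sqrt{E_{\nu }\Vert g\Vert ^{2}}\leq \sqrt{E\Vert g\Vert ^{2}}
+\Lip(g)\sqrt{H/2}.
\end{equation*}
\end{proposition}

\begin{proof}
Fix $L>\Lip(g)$. Let $V=\Vert g\Vert ^{2}$ and
\begin{equation*}
w_{l}=\esssup_{z\sim \mu _{l}}\left\vert \langle g,g-S_{z}^{l}g\rangle
\right\vert .
\end{equation*}
The function $w_{l}$ is measurable, being a limit of $L^{p}(\mu _{l})$-norms.
The definition of $\Lip$ gives
$\sum_{l}\langle g,g-S_{z_{l}}^{l}g\rangle ^{2}\leq L^{2}V$ for every
$\mathbf{z}$, so $\sum_{l}w_{l}^{2}\leq L^{2}V$.

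Fix all coordinates but the $l$-th, and regard $g$, $V$ and $w_{l}$ as
functions on $\Omega _{l}$. Then
\begin{equation*}
V(x)-V(z)=\langle g(x),g(x)-g(z)\rangle +\langle g(z),g(x)-g(z)\rangle .
\end{equation*}
For almost all pairs the first term is at most $w_{l}(x)$ and the second is
at most $w_{l}(z)$. The second term is also at most the first, the
difference being $\Vert g(x)-g(z)\Vert ^{2}$. So Lemma \ref{LemLocal}
applies to $\theta V$ and $\theta w_{l}$ for every $\theta >0$. With
(\ref{Subadd}) we obtain
\begin{equation*}
S_{V}(\theta )\leq \frac{\theta ^{2}}{2}E_{\theta V}\Big[ \sum_{l}w_{l}^{2}\Big]
\leq \frac{\theta ^{2}L^{2}}{2}E_{\theta V}[V]
=\frac{\theta ^{2}L^{2}}{2}\frac{d}{d\theta }\ln Ee^{\theta V}.
\end{equation*}
Now (\ref{Herbst}) gives
$\ln Ee^{\theta V}\leq \theta EV+(\theta L^{2}/2)\ln Ee^{\theta V}$. For
$s\in (0,1)$ and $\theta =2s/L^{2}$ we conclude from (\ref{Duality}) that
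\begin{equation*}
E_{\nu }V\leq \frac{H+\ln Ee^{\theta V}}{\theta }
\leq \frac{L^{2}H}{2s}+\frac{EV}{1-s}.
\end{equation*}
The infimum over $s$ is $(\sqrt{EV}+L\sqrt{H/2})^{2}$. Let $L$ decrease to
$\Lip(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmOperator} (i)]
Let $v$ and $c$ be as in (i), and let $0<\beta <1/c$. By Lemma
\ref{LemBennett}, Proposition \ref{PropTransport} and (\ref{Gradient})
\begin{equation*}
(1-b\beta /3)\sqrt{2S_{f}(\beta )}\leq \beta \sqrt{E_{\beta f}\Vert \nabla
f\Vert ^{2}}\leq \beta \sqrt{v}+\frac{\beta I_{\mu }(f)}{4}\sqrt{2S_{f}(\beta )}.
\end{equation*}
Hence $S_{f}(\beta )\leq v\beta ^{2}/(2(1-c\beta )^{2})$, and integration in
(\ref{Herbst}) gives the claim.
\end{proof}

\subsection{Absorbing the bias of the Efron-Stein inequality\label{SecBias}}

We show that the bias is at most the square of the scale parameter, and that
an error of this size in the variance does not affect Bernstein's tail
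bound.

\begin{lemma}
\label{LemBias}$E[\Sigma ^{2}(f)]\leq \sigma ^{2}(f)+J_{\mu }^{2}(f)/16$.
\end{lemma}

\begin{proof}
For $k\neq l$ and $h=f-E_{k}f$ we have
\begin{equation*}
2E\left[ (h-E_{l}h)^{2}\right] =\int E\left[ (h-S_{z}^{l}h)^{2}\right]
d\mu _{l}(z)=E\int \sigma _{k}^{2}(f-S_{z}^{l}f)\,d\mu _{l}(z).
\end{equation*}
The sum of the right sides over $k\neq l$ is at most $J_{\mu }^{2}(f)/4$. So
by (\ref{Hoeffding})
\begin{equation*}
E[\Sigma ^{2}(f)]-\sigma ^{2}(f)=\sum_{d\geq 2}(d-1)W_{d}
\leq \frac{1}{2}\sum_{d\geq 2}d(d-1)W_{d}\leq \frac{J_{\mu }^{2}(f)}{16}.
\end{equation*}
\end{proof}

\begin{lemma}
\label{LemTail}Let $f$ have variance $\sigma ^{2}$ and be
$(\sigma ^{2}+c^{2},c)$-sub-gamma. Then
$\Pr \{ f-Ef>t\} \leq \exp (-t^{2}/(2\sigma ^{2}+2ct))$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $A=\{ f-Ef>t\} $ and $p=\mu (A)=e^{-x}$, where we may assume $p>0$. Put
$v=\sigma ^{2}+c^{2}$. The claim is equivalent to
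\begin{equation}
t\leq cx+\sqrt{2\sigma ^{2}x+c^{2}x^{2}}.  \label{Quantile}
\end{equation}

If $x\leq 1$, Cantelli's inequality $p\leq \sigma ^{2}/(\sigma ^{2}+t^{2})$
gives $t^{2}\leq \sigma ^{2}(e^{x}-1)\leq 2\sigma ^{2}x$, which implies
(\ref{Quantile}).

If $x\geq 2$, Lemma \ref{LemDual} with $\nu =\mu (\cdot |A)$ gives
$t\leq \sqrt{2vx}+cx$. This implies (\ref{Quantile}) because $2x\leq x^{2}$.

Let $1<x<2$, so that $p<1/2$. Let $\nu $ have the density $(1-p)/p$ on $A$
and $p/(1-p)$ on its complement. (This exchange of the two masses is the
extremal one in the Kearns-Saul inequality \cite{KearnsSaul}.) With
$\ell =\ln ((1-p)/p)$ we have $KL(\nu ,\mu )=(1-2p)\ell $ and
\begin{equation*}
E_{\nu }f-Ef=\left( \frac{1-p}{p}-\frac{p}{1-p}\right)
E\left[ (f-Ef)1_{A}\right] \geq \frac{1-2p}{1-p}\,t.
\end{equation*}
So Lemma \ref{LemDual} gives
\begin{equation*}
t\leq \sqrt{2v\left( \ell +\frac{p^{2}\ell }{1-2p}\right) }+c(1-p)\ell .
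\end{equation*}
From $\ln y\leq y-1$ we get both $\ell \leq x-p$ and $\ell \leq (1-2p)/p$.
The bracket under the root is therefore at most $x$. Moreover
$p=e^{-x}\geq (2-x)/e\geq (2-x)/3$ and $\sqrt{2x}\leq 1+x/2$, whence
\begin{equation*}
(1-p)\ell \leq x-p(1+x-p)\leq x-\frac{3p}{2}\leq x-\left( 1-\frac{x}{2}\right)
\leq x-(\sqrt{2x}-x).
\end{equation*}
Thus $t\leq \sqrt{2\sigma ^{2}x+2c^{2}x}+cx-c(\sqrt{2x}-x)$. Since
$\sqrt{2x}\geq x$, the triangle inequality in $\mathbb{R}^{2}$ bounds the
first term by $\sqrt{2\sigma ^{2}x+c^{2}x^{2}}+c(\sqrt{2x}-x)$, and
(\ref{Quantile}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $c=b/3+J_{\mu }(f)/4$. By Theorem \ref{ThmOperator} (i) and
(\ref{Order}), $f$ is $(E[\Sigma ^{2}(f)],c)$-sub-gamma. By Lemma
\ref{LemBias}, $E[\Sigma ^{2}(f)]\leq \sigma ^{2}(f)+c^{2}$. Now apply Lemma
\ref{LemTail}.
\end{proof}

\subsection{Optimality of the constants\label{SecOptimal}}

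\begin{proof}[Proof of Proposition \ref{PropOptimal}]
Fix $s>0$. First let $f$ be a sum of $n$ Bernoulli variables with a small
mean $p$, so that $J(f)=0$ and $E[\Sigma ^{2}(f)]\leq np$. Take $b=1$ and
$t=nps$. By Cram\'{e}r's theorem, $-(np)^{-1}\ln \Pr \{ f-Ef>t\} $ tends to
$(1+s)\ln (1+s)-s$ if first $n\rightarrow \infty $ and then $p\rightarrow 0$.
Hence
\begin{equation*}
\frac{s^{2}}{c_{0}+c_{1}s}\leq (1+s)\ln (1+s)-s
=\frac{s^{2}}{2}-\frac{s^{3}}{6}+O(s^{4}).
\end{equation*}
Letting $s\rightarrow 0$ shows that $c_{0}\geq 2$, and that $c_{1}\geq 2/3$
if $c_{0}=2$.

Now let $c_{0}=2$, let $\mu $ be uniform on $\{ -1,1\} ^{n}$ and put
$Z_{n}=n^{-1/2}\sum_{k}x_{k}$. For large $m$ let $f=\varphi (Z_{n})$, where
\begin{equation*}
\varphi (0)=0\quad \text{and}\quad
\varphi '(y)=m+\min \{ \max \{ y,0\} ,sm\} .
\end{equation*}
We can take $b=(1+s)m/\sqrt{n}$. Since $\varphi '$ is $1$-Lipschitz, the
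mixed second differences are at most $4/n$ in absolute value, so
$J(f)\leq 4$. Also $\sigma _{k}^{2}(f)\leq (m+|Z_{n}|+2)^{2}/n$, so
$E[\Sigma ^{2}(f)]\leq (m+3)^{2}$. Finally $\varphi (y)\leq my+y^{2}/2$, so
$Ef\leq 1/2$.

Let $t=\varphi (sm)-1/2=m^{2}(s+s^{2}/2)-1/2$. Then $Z_{n}>sm$ implies
$f-Ef>t$. As $n\rightarrow \infty $ we have $b\rightarrow 0$, and the central
limit theorem gives, for a standard normal $Z$,
\begin{equation*}
-\ln \Pr \{ Z>sm\} \geq \frac{t^{2}}{2(m+3)^{2}+4c_{2}t}.
\end{equation*}
Dividing by $m^{2}$ and letting $m\rightarrow \infty $ we obtain
\begin{equation*}
\frac{s^{2}}{2}\geq \frac{(s+s^{2}/2)^{2}}{2+4c_{2}(s+s^{2}/2)},
\end{equation*}
that is $1+2c_{2}s(1+s/2)\geq (1+s/2)^{2}$. For $s\rightarrow 0$ this forces
$c_{2}\geq 1/2$.
\end{proof}

\subsection{Conditioning on a random set of coordinates\label{SecSubsets}}

Remark 2 shows that the Efron-Stein bias cannot be bounded in terms of $I$.
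To reach the variance we interpolate between $Ef$ and $f$ and apply
Proposition \ref{PropTransport} at every stage.\medskip

\begin{proof}[Proof of Theorem \ref{ThmOperator} (ii)]
Let $\nu =\rho \mu $ be the Gibbs measure of some $\beta f$, and
$H=KL(\nu ,\mu )$. For $A\subseteq [n]$ let $\nu _{A}=(P_{A}\rho )\mu $ and
$H_{A}=KL(\nu _{A},\mu )$. For $k\in [n]$ put
\begin{equation*}
\Delta _{k,A}=P_{A\cup k}f-P_{A\setminus k}f=P_{A\cup k}(f-E_{k}f)
\quad \text{and}\quad h_{k,A}=H_{A\cup k}-H_{A\setminus k}.
\end{equation*}
Then $\Delta _{k,A}\leq b$, $E_{k}\Delta _{k,A}=0$ and
$\sum_{k}E_{k}[\Delta _{k,A}^{2}]=\Vert P_{A}\nabla f\Vert ^{2}$. We also
have
\begin{equation*}
h_{k,A}=E\left[ P_{A\cup k}\rho \,\ln
\frac{P_{A\cup k}\rho }{P_{A\cup k}E_{k}\rho }\right] .
\end{equation*}
Since $(x,y)\mapsto x\ln (x/y)$ is convex, Jensen's inequality shows that
$h_{k,A}$ is non-decreasing in $A$. The formula also identifies $h_{k,A}$ as
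the $\nu $-mean of the divergence from $\mu _{k}$ of the conditional
$\nu $-law of $x_{k}$, given the coordinates in $A\setminus k$. We apply
Bernstein's bound and Lemma \ref{LemDual} to this conditional law and
average with the Cauchy-Schwarz inequality. This gives
\begin{equation}
E_{\nu }\Delta _{k,A}\leq \sqrt{2h_{k,A}\,E_{\nu }E_{k}[\Delta _{k,A}^{2}]}
+\frac{b}{3}h_{k,A}.  \label{OneStep}
\end{equation}
The map $P_{A}\nabla f$ depends only on the coordinates in $A$, where $\nu $
and $\nu _{A}$ agree. So Proposition \ref{PropTransport},
(\ref{LipProjection}) and (\ref{Gradient}) yield
\begin{equation}
\sqrt{E_{\nu }\Vert P_{A}\nabla f\Vert ^{2}}\leq
\sqrt{E\Vert P_{A}\nabla f\Vert ^{2}}+\frac{I_{\mu }(f)}{2}\sqrt{H_{A}/2}.
\label{StageA}
\end{equation}

Now let $A$ contain each index independently with probability $\tau $, and
write $\mathbb{E}_{\tau }$ for the average over $A$. For every set function
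$F$
\begin{equation}
\frac{d}{d\tau }\mathbb{E}_{\tau }F(A)=\mathbb{E}_{\tau }\sum_{k}
\big( F(A\cup k)-F(A\setminus k)\big) .  \label{Russo}
\end{equation}
Let $K(\tau )=\mathbb{E}_{\tau }H_{A}$ and
$v(\tau )=\mathbb{E}_{\tau }E\Vert P_{A}\nabla f\Vert ^{2}$. The derivative
$K'=\mathbb{E}_{\tau }\sum_{k}h_{k,A}$ is non-negative and non-decreasing.
Since $K(0)=0$ and $K(1)=H$, we get $K(\tau )\leq \tau H$. The choice
$F(A)=E[(P_{A}f)^{2}]$ in (\ref{Russo}) shows that
$\int_{0}^{1}v\,d\tau =\sigma ^{2}(f)$. Finally take $F(A)=E_{\nu }P_{A}f$,
and use (\ref{OneStep}), (\ref{StageA}) and the inequalities of
Cauchy-Schwarz and Minkowski. We obtain
\begin{align*}
E_{\nu }f-Ef& \leq \int_{0}^{1}\left[ \sqrt{2K'}\left( \sqrt{v}
+\frac{I_{\mu }(f)}{2}\sqrt{K/2}\right) +\frac{b}{3}K'\right] d\tau \\
& \leq \sqrt{2\sigma ^{2}(f)H}+\frac{I_{\mu }(f)}{2}\int_{0}^{1}\sqrt{KK'}\,d\tau
+\frac{b}{3}H.
\end{align*}
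By Cauchy-Schwarz, integration by parts and $K(\tau )\leq \tau H$,
\begin{align*}
\left( \int_{0}^{1}\sqrt{KK'}\,d\tau \right) ^{2}
& \leq \int_{0}^{1}\sqrt{\tau }\,d\tau \int_{0}^{1}\frac{KK'}{\sqrt{\tau }}\,d\tau \\
& =\frac{2}{3}\left( \frac{H^{2}}{2}+\frac{1}{4}\int_{0}^{1}
\frac{K^{2}}{\tau ^{3/2}}\,d\tau \right) \leq \frac{4}{9}H^{2}.
\end{align*}
So $E_{\nu }f-Ef\leq \sqrt{2\sigma ^{2}(f)H}+(b+I_{\mu }(f))H/3$, and Lemma
\ref{LemDual} completes the proof.
\end{proof}

\subsection{Interpolation by the noise operator\label{SecNoise}}

Conditioning need not decrease the seminorm $\Lip$, and this is why the last
proof gives $1/3$ instead of $1/4$. Resampling the coordinates does give a
smaller bound on it. We first record an elementary inequality.

\begin{lemma}
\label{LemSeries}For $1/3\leq \gamma \leq 1/2$ and $0<z<1/\gamma $
\begin{equation*}
\frac{e^{z}-1}{z}\leq \frac{1}{1-\gamma z}+\frac{(1/2-\gamma )z}{(1-\gamma z)^{2}}.
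\end{equation*}
\end{lemma}

\begin{proof}
The coefficient of $z^{j}$ on the right is
$\gamma ^{j}+j(1/2-\gamma )\gamma ^{j-1}$. Its derivative in $\gamma $ is
$j(j-1)(1/2-\gamma )\gamma ^{j-2}\geq 0$. At $\gamma =1/3$ the coefficient
equals $(j+2)/(2\cdot 3^{j})$, and this is at least $1/(j+1)!$ because
$(j+2)!\geq 2\cdot 3^{j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmOperator} (iii)]
Assume $Ef=0$ and put $\ell =I(f)/4$. For $\tau \in (0,1]$ let
\begin{equation*}
T_{\tau }=\prod_{k}\left( \sqrt{\tau }+(1-\sqrt{\tau })E_{k}\right) ,\qquad
f_{\tau }=T_{\tau }f=\sum_{A}\tau ^{|A|/2}f_{A},
\end{equation*}
and $s(\tau )=\sigma ^{2}(f_{\tau })=\sum_{d\geq 1}\tau ^{d}W_{d}$. Primes on
functions of $\tau $ denote derivatives. Note that $s\leq \tau s'$. With
$\Delta _{k}=f_{\tau }-E_{k}f_{\tau }$ and $a=b\sqrt{\tau }$ we have
\begin{equation*}
\Delta _{k}\leq a,\qquad f_{\tau }'=\frac{1}{2\tau }\sum_{k}\Delta _{k},\qquad
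\nabla f_{\tau }=\sqrt{\tau }\,T_{\tau }\nabla f,\qquad
E\Vert T_{\tau }\nabla f\Vert ^{2}=s'.
\end{equation*}

\emph{Step 1: a differential inequality.} We can write
$T_{\tau }g(\mathbf{x})=\mathbb{E}g(Y)$, where independently $Y_{k}=x_{k}$
with probability $\sqrt{\tau }$ and $Y_{k}\sim \mu _{k}$ otherwise. Then
\begin{equation*}
(T_{\tau }g-S_{z}^{l}T_{\tau }g)(\mathbf{x})
=\sqrt{\tau }\,\mathbb{E}\left[ (D_{x_{l},z}^{l}g)(Y)\right] ,
\end{equation*}
and (\ref{Free}) gives $\Lip(T_{\tau }\nabla f)\leq 2\ell \sqrt{\tau }$.

For $u>0$ let $\nu $ be the Gibbs measure of $f_{\tau }/u$, and
$H=KL(\nu ,\mu )$. We have $E_{k}\Delta _{k}=0$ and
$E_{k}e^{\Delta _{k}/u}\geq 1$, and the function $(e^{x}-1)/x$ is
increasing. Therefore
\begin{equation*}
E_{\nu }\Delta _{k}=E_{\nu }\frac{E_{k}[\Delta _{k}(e^{\Delta _{k}/u}-1)]}
{E_{k}e^{\Delta _{k}/u}}\leq \frac{e^{a/u}-1}{a}E_{\nu }\sigma _{k}^{2}(f_{\tau }).
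\end{equation*}
Summing over $k$ and applying Proposition \ref{PropTransport} to
$T_{\tau }\nabla f$ we get
\begin{equation}
E_{\nu }f_{\tau }'\leq \frac{e^{a/u}-1}{2a}\left( \sqrt{s'}
+\ell \sqrt{2\tau H}\right) ^{2}.  \label{Flow}
\end{equation}

\emph{Step 2: the choice of $u$.} Define
\begin{equation*}
B(\tau )=\frac{a}{s}\sum_{d\geq 1}\frac{d}{2d+1}\tau ^{d}W_{d}
\in \left[ \frac{a}{3},\frac{a}{2}\right] \quad \text{and}\quad
p(\tau )=\frac{a}{2}-B\geq 0.
\end{equation*}
Then $(sB)'=as'/2$, so $B'=ps'/s$. Let $c=\ell +B(1)$. Since
$B(1)\leq b/3+\eta (f)b/6$, it is enough to show that $f$ is
$(\sigma ^{2}(f),c)$-sub-gamma.

Fix $0<\beta <1/c$, and let $y$ solve
\begin{equation*}
y'=\frac{\ell p}{y+\ell \tau }-\frac{ps'}{s},\qquad y(1)=\frac{1}{\beta }-c>0.
\end{equation*}
For $y>0$ and $\tau >0$ the right side is smooth, and it lies in $[-B',0]$
because $1/\tau \leq s'/s$. Hence the solution exists on $(0,1]$ and stays
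in $[y(1),y(1)+B(1)]$. Put
\begin{equation*}
u=y+\ell \tau +B\quad \text{and}\quad m=1+\frac{p}{y+\ell \tau }.
\end{equation*}
Then $u(1)=1/\beta $ and $u'=\ell m$. Using $1/\tau \leq s'/s$ again,
\begin{equation}
-y'\geq \frac{ps'}{s}\left( 1-\frac{\ell \tau }{y+\ell \tau }\right)
=\frac{(m-1)ys'}{s},\quad \text{so that}\quad
\left( \frac{s}{y}\right) '\geq \frac{ms'}{y}.  \label{Barrier}
\end{equation}
Lemma \ref{LemSeries} with $\gamma =B/a$ and $z=a/u$ gives
\begin{equation}
\frac{e^{a/u}-1}{a}\leq \frac{1}{u-B}+\frac{p}{(u-B)^{2}}
=\frac{m}{y+\ell \tau }.  \label{ExpBound}
\end{equation}

\emph{Step 3: integration.} Let $G(\tau )=u\ln Ee^{f_{\tau }/u}$ with
$u=u(\tau )$. Differentiation gives $G'=E_{\nu }f_{\tau }'-u'H$. By
Cauchy-Schwarz
\begin{equation*}
\left( \sqrt{s'}+\ell \sqrt{2\tau H}\right) ^{2}\leq (y+\ell \tau )
\left( \frac{s'}{y}+2\ell H\right) .
\end{equation*}
So (\ref{Flow}), (\ref{ExpBound}) and (\ref{Barrier}) imply
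\begin{equation*}
G'\leq \frac{m}{2}\left( \frac{s'}{y}+2\ell H\right) -\ell mH
=\frac{ms'}{2y}\leq \left( \frac{s}{2y}\right) '.
\end{equation*}
As $\tau \rightarrow 0$ we have $|G|\leq \sup |f_{\tau }|\rightarrow 0$ and
$s/y\rightarrow 0$. Thus
\begin{equation*}
\frac{1}{\beta }\ln Ee^{\beta f}=G(1)\leq \frac{s(1)}{2y(1)}
=\frac{\sigma ^{2}(f)\beta }{2(1-c\beta )}.
\end{equation*}
\end{proof}

\subsection{First differences which are bounded on average\label{SecCoupling}}

We begin with a substitute for Bernstein's bound which requires an upper
bound only on the mean.

\begin{lemma}
\label{LemMean}Let $U\in \mathcal{A}(\Omega )$ satisfy $EU\leq b$ and
$\Lip(U)\leq L$, where $b\geq 0$. With $c=b/3+L/2$ and $0<\lambda <1/c$,
\begin{equation*}
E\left[ e^{\lambda U}-1-\lambda U\right] \leq
\frac{\lambda ^{2}E[U^{2}]}{2(1-c\lambda )}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $0<s<1/c$. Apply Proposition \ref{PropTransport} to $U+C$ and let the
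constant $C$ tend to infinity. This gives
$E_{sU}U-EU\leq L\sqrt{S_{U}(s)/2}$, and so
\begin{equation*}
\ln Ee^{sU}=sE_{sU}U-S_{U}(s)\leq sb+s^{2}L^{2}/8\leq sb+sL/2.
\end{equation*}
Next let $M=\max_{0\leq r\leq s}E_{rU}[U^{2}]$. By (\ref{Herbst}) we have
$S_{U}(r)\leq s^{2}M/2$ for $0\leq r\leq s$. Proposition \ref{PropTransport}
then gives $\sqrt{M}\leq \sqrt{E[U^{2}]}+(sL/2)\sqrt{M}$. Combining the two
estimates and using $e^{x}\leq 1/(1-x)$ for $x<1$, we find
\begin{equation*}
E\left[ U^{2}e^{sU}\right] \leq \frac{e^{sb+sL/2}E[U^{2}]}{(1-sL/2)^{2}}
\leq \frac{E[U^{2}]}{(1-sb/3)^{3}(1-sL/2)^{3}}\leq \frac{E[U^{2}]}{(1-cs)^{3}}.
\end{equation*}
Multiply by $\lambda -s$ and integrate over $s\in (0,\lambda )$.
\end{proof}

\begin{proposition}
\label{PropCoupling}Let $\Delta _{k}=P_{[k]}f-P_{[k-1]}f$, let $\lambda >0$,
and define $\beta $ by $1/\beta =1/\lambda +I(f)$. Then
\begin{equation*}
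\frac{1}{\beta }\ln Ee^{\beta (f-Ef)}\leq \frac{1}{\lambda }\sum_{k}
E\left[ e^{\lambda \Delta _{k}}-1-\lambda \Delta _{k}\right] .
\end{equation*}
\end{proposition}

\begin{proof}
Let $\nu $ be the Gibbs measure of $\beta f$, let $H=KL(\nu ,\mu )$ and
$Y\sim \nu $. We write $\mathbb{E}$ for the expectation over $Y$ and the
auxiliary variables below. Let $\rho _{k}$ be the conditional
$\mu _{k}$-density of $Y_{k}$ given $Y_{1},...,Y_{k-1}$, and let
$H_{k}=\int \rho _{k}\ln \rho _{k}\,d\mu _{k}$. By the chain rule
$\mathbb{E}\sum_{k}H_{k}=H$. Put $p_{k}=(1-1/\rho _{k}(Y_{k}))_{+}$. Since
$(r-1)_{+}^{2}/r\leq 2(r\ln r-r+1)$ for $r>0$,
\begin{equation}
\mathbb{E}\sum_{k}p_{k}^{2}=\mathbb{E}\sum_{k}\int
\frac{(\rho _{k}-1)_{+}^{2}}{\rho _{k}}d\mu _{k}\leq 2H.  \label{Cost}
\end{equation}

Given $Y$, proceed independently for each $k$ as follows. Draw $Y_{k}'$ from
the law proportional to $(1-\rho _{k})_{+}\mu _{k}$, or from $\mu _{k}$ if
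this measure is zero. Then set $X_{k}=Y_{k}'$ with probability $p_{k}$, and
$X_{k}=Y_{k}$ otherwise. Let $\mathcal{F}_{k}$ be generated by the $X_{j}$
and $Y_{j}$ with $j\leq k$. Given $\mathcal{F}_{k-1}$, the variable $Y_{k}$
has density $\rho _{k}$, and $X_{k}$ has density
$\min \{ \rho _{k},1\} +(1-\rho _{k})_{+}=1$. So $X\sim \mu $, and
$(X_{k+1},...,X_{n})$ is independent of $\mathcal{F}_{k}$.

Fix $Y$ and $Y'$. For $q\in [0,1]^{n}$ let $F(q)$ be the mean of $f$ at a
random point whose coordinates independently equal $Y_{k}'$ with probability
$q_{k}$, and $Y_{k}$ otherwise. Then $F$ is affine in each $q_{k}$. Its
Hessian is an average of matrices with zero diagonal and entries
$D_{Y_{k}',Y_{k}}^{k}D_{Y_{l}',Y_{l}}^{l}f(\mathbf{x})$, so it has norm at
most $I(f)$. Taylor's formula at $p=(p_{1},...,p_{n})$ gives
\begin{equation}
f(Y)=F(0)\leq F(p)-\sum_{k}p_{k}\partial _{k}F(p)+\frac{I(f)}{2}|p|^{2}.
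\label{Taylor}
\end{equation}
Here $F(p)$ is the conditional mean of $f(X)$. Since $F$ is affine in
$q_{k}$, the term $-p_{k}\partial _{k}F(p)$ is the conditional mean of
$(S_{Y_{k}}^{k}f)(X)-f(X)$. Integrating out $X_{k+1},...,X_{n}$ we see that
\begin{equation*}
\mathbb{E}\left[ (S_{Y_{k}}^{k}f)(X)-f(X)\right]
=\mathbb{E}\,\Delta _{k}(X_{1},...,X_{k-1},Y_{k}).
\end{equation*}
Apply (\ref{Duality}) on $\Omega _{k}$, conditionally on
$\mathcal{F}_{k-1}$. Using $\ln x\leq x-1$, $E_{k}\Delta _{k}=0$ and
$X\sim \mu $, we get
\begin{equation*}
\lambda \,\mathbb{E}\,\Delta _{k}(X_{1},...,X_{k-1},Y_{k})\leq \mathbb{E}H_{k}
+E\left[ e^{\lambda \Delta _{k}}-1-\lambda \Delta _{k}\right] .
\end{equation*}
Taking expectations in (\ref{Taylor}) and using (\ref{Cost}) now gives
\begin{equation*}
E_{\nu }f-Ef-\frac{H}{\beta }\leq \frac{1}{\lambda }\sum_{k}
E\left[ e^{\lambda \Delta _{k}}-1-\lambda \Delta _{k}\right] .
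\end{equation*}
The left side equals $\beta ^{-1}\ln Ee^{\beta (f-Ef)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAverage}]
Averaging the hypothesis over $y$ shows that $b\geq 0$. Fix $k$ and
$y\in \Omega _{k}$, and let
\begin{equation*}
U=S_{y}^{k}\Delta _{k}=P_{[k]}\int D_{y,y'}^{k}f\,d\mu _{k}(y').
\end{equation*}
Then $EU=E[S_{y}^{k}f]-Ef\leq b$. The Euclidean norm of a row of a matrix is
at most its operator norm, so $\Lip(D_{y,y'}^{k}f)\leq I(f)$. By
(\ref{LipProjection}) also $\Lip(U)\leq I(f)$. Apply Lemma \ref{LemMean}
with $c=b/3+I(f)/2$, integrate over $y$ and sum over $k$. Since
$\sum_{k}E[\Delta _{k}^{2}]=\sigma ^{2}(f)$, Proposition \ref{PropCoupling}
gives, whenever $1/\beta >c+I(f)$,
\begin{equation*}
\frac{1}{\beta }\ln Ee^{\beta (f-Ef)}\leq \frac{\sigma ^{2}(f)}{2(1/\lambda -c)}
=\frac{\sigma ^{2}(f)}{2(1/\beta -c-I(f))}.
\end{equation*}
\end{proof}

\section{Application to U-statistics}

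\begin{proof}[Proof of Corollary \ref{CorU}]
The differences are estimated as in \cite{Maurer2019}. A given index occurs
in a fraction $m/n$ of the terms of $u$, and a given pair of indices in a
fraction $m(m-1)/(n(n-1))$. So $|u-E_{k}u|\leq b=2m/n$ and
\begin{equation*}
J(u)\leq \frac{4m(m-1)}{\sqrt{n(n-1)}}\leq \frac{4m\sqrt{m(m-1)}}{n}
\leq \frac{4m^{2}-2m}{n},
\end{equation*}
where we used $n/(n-1)\leq m/(m-1)$. Hence
$2b/3+J(u)/2\leq (2m^{2}+m/3)/n$. The tail bound follows from Theorem
\ref{ThmMain}, applied to $u$ and to $-u$.

Hoeffding's variance formula \cite{Hoeffding} reads
$\sigma ^{2}(u)=\sum_{d=1}^{m}\binom{m}{d}\binom{n}{d}^{-1}W_{d}(g)$. The
coefficients decrease with $d$, and we have $W_{1}(g)=m\zeta $ and
$\sum_{d\geq 1}W_{d}(g)\leq 1$. This gives the bound on $n\sigma ^{2}(u)$.
\end{proof}

\section{Application to quadratic forms}

\begin{proof}[Proof of Corollary \ref{CorQ}]
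Let $\Omega _{k}$ be the interval in which $X_{k}$ takes its values. Since
the variables are centered, $E[S_{y}^{k}Q]=EQ=0$, and Theorem
\ref{ThmAverage} applies with $b=0$. The matrices in the definition of
$I(Q)$ have the entries $(y_{k}-y_{k}')a_{kl}(z_{l}-z_{l}')$. Each is the
product of $A$ with two diagonal matrices of norm at most $R$, so
$I(Q)\leq R^{2}\Vert A\Vert $.
\end{proof}

\section{Appendix: the lemmas of Section \ref{SecTools}}

\begin{proof}[Proof of Lemma \ref{LemBennett}]
By rescaling assume $b=1$. Lemma 10 of \cite{Maurer2012}, which is proved
again in the appendix of \cite{Maurer2019}, states that
$S_{f}(\beta )\leq (\beta e^{\beta }-e^{\beta }+1)E_{\beta f}[\Sigma ^{2}(f)]$.
As in \cite{Maurer2019}, the inequality $(j+2)!\geq 2\cdot 3^{j}$ gives
\begin{equation*}
\beta e^{\beta }-e^{\beta }+1=\sum_{j\geq 0}\frac{(j+1)\beta ^{j+2}}{(j+2)!}
\leq \frac{\beta ^{2}}{2}\sum_{j\geq 0}(j+1)\left( \frac{\beta }{3}\right) ^{j}
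=\frac{\beta ^{2}}{2(1-\beta /3)^{2}}.
\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemDual}]
Write $1/\beta =c+u$ with $u>0$. The sub-gamma property says that
$\beta ^{-1}\ln Ee^{\beta (f-Ef)}\leq v/(2u)$. By (\ref{Duality}) it implies
$E_{\nu }f-Ef\leq cH+uH+v/(2u)$, and we minimize over $u$. Conversely, for
the Gibbs measure of $\beta f$,
\begin{equation*}
\beta ^{-1}\ln Ee^{\beta (f-Ef)}=E_{\nu }f-Ef-(c+u)H\leq \sqrt{2vH}-uH
\leq \frac{v}{2u}.
\end{equation*}
\end{proof}

\end{document}
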